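\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}

\title{The tennis ball problem, one turn at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
De Mier and Noy solved the tennis ball problem by writing the
generating function for lattice paths below the staircase
$(N^kE^l)^n$ as a product over roots of an algebraic equation. We
give a short, self-contained proof of their formula.

Paths are read $k+l$ steps at a time and weighted so that the total
weight is conserved. The formula then says that the constant term of
a monic polynomial is, up to sign, the product of its roots. The
proof uses no functional equation, linear system or determinant. The
same weights also give their result on general periodic boundaries.
\end{abstract}

\section{Introduction}

Fix positive integers $k$ and $l$. In each turn of the tennis ball
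game, $k+l$ new numbered balls are added to a basket, and then any
$k$ of the balls in the basket are thrown out. The problem asks for
the number $q_n$ of possible sets of balls thrown out during the
first $n$ turns. The case $k=l=1$ leads to the Catalan numbers
\cite{MS}; the general question comes from \cite{MSV}.

List the balls from last to first, writing $N=(0,1)$ for a ball that
is thrown out and $E=(1,0)$ for one that stays. This identifies $q_n$
with the number of lattice paths from $(0,0)$ to $(ln,kn)$ that stay
weakly below $(N^kE^l)^n$, and we take this as the definition. The
main theorem of de Mier and Noy \cite{dMN} states that
$$
  Q(z)=\sum_{n\ge0}q_nz^n=-\frac1z\,(1-w_1)\cdots(1-w_l),
$$
where the $w_j$ are the fractional power series solutions of
\begin{equation}\label{eq:alg}
  (w-1)^l=z\,w^{k+l}.
\end{equation}

We know of three derivations. The original one starts from
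recurrences for Tutte polynomials of lattice path matroids
\cite{BMN}. It turns them into a functional equation, extracts a
linear system, and solves the system by Lagrange interpolation and an
identity on symmetric functions. Liu and Xin \cite{LX} solve the same
system for all its unknowns and recover the formula as a corollary.
The most elementary proof, and the closest to ours, is that of Kung,
de Mier, Sun and Yan \cite[Sections 2--5]{KMSY}. They cut a path where
it first meets the boundary and derive an Appell relation. This again
gives a linear system, which they solve by Cramer's rule and the
evaluation of two determinants.

All three examine the boundary after every step. Our observation is
that it is enough to look once per turn, that is, once every $k+l$
steps. Equation (\ref{eq:alg}) then says that the possible turns have
total weight 1, and the paths that have just crossed the boundary are
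counted by the coefficients of the polynomial with roots $w_j-1$. One
of these coefficients is $-zQ(z)$, so there is nothing left to solve.

We have not seen this route to the theorem in the literature, but its
tools are old. Summing the weights of first crossings to 1 is the
idea behind Wald's identity for random walks and Gessel's
probabilistic method \cite{G86}. Recognizing a monic polynomial from
its roots is the closing step in the enumeration of excursions by
Bousquet-M\'elou and Petkov\v{s}ek \cite{BP} and by Banderier and
Flajolet \cite{BF}. Extending a word by a whole period at a time
appears, for a different boundary, in \cite[Section 3]{CCKMW}. No
result from these papers is assumed below.

Section \ref{sec:pre} contains two elementary facts, and Section
\ref{sec:main} proves the formula, stated there as Theorem
\ref{th:main}. Sections \ref{sec:gen} and \ref{sec:rem}, on general
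periodic boundaries and related results, are not needed for that
proof.

\section{Preliminaries}\label{sec:pre}

Put $s=k+l$, and let $P$ be the infinite staircase
$N^kE^lN^kE^l\cdots$. All paths start at the origin. A \emph{block}
is any sequence of $s$ steps $N$ and $E$. A path made of $n$ blocks
ends at a point $(ln+h,\,kn-h)$, and we call $h$ its \emph{level}.
Appending a block with $e$ steps $E$ changes the level by $e-l$.

Call a path made of blocks \emph{admissible} if its level is
nonnegative after each block. Then
\begin{equation}\label{eq:crit}
  \text{a path made of blocks is admissible}
  \iff \text{it stays weakly below $P$.}
\end{equation}
Indeed, if the level after $m$ blocks is negative, the path is
strictly above and to the left of the point $(lm,km)$ of $P$.
Conversely, if the levels after $m$ and $m+1$ blocks are nonnegative,
then $x\ge lm$ and $y\le k(m+1)$ throughout block $m+1$. That block
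thus lies weakly below and to the right of the corner $(lm,k(m+1))$
of $P$. In particular, $q_n$ is the number of admissible paths with
$n$ blocks and level 0.

A \emph{fractional power series} is a complex power series in
$z^{1/M}$ for some positive integer $M$. We compute in the field of
quotients of such series, and limits are taken coefficientwise.
Equation (\ref{eq:alg}) has $l$ distinct solutions of the form
\begin{equation}\label{eq:roots}
  w_j=1+\zeta^jz^{1/l}+\cdots,\qquad j=1,\dots,l,
\end{equation}
where $\zeta$ is a primitive $l$-th root of unity. To see this, put
$z=t^l$ and $w=1+tv$. The equation becomes $v^l=(1+tv)^s$, and by the
implicit function theorem each of its simple roots $v=\zeta^j$ at
$t=0$ extends to a power series in $t$.

\section{Main result}\label{sec:main}

An \emph{exit} is a path of negative level obtained by appending one
block to an admissible path. A block lowers the level by at most $l$,
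so an exit has level $-i$ with $1\le i\le l$. Let $D_i(z)$ be the
generating function for exits of level $-i$, with $z$ marking blocks.
The exits of level $-l$ are exactly the admissible paths of level 0
followed by the block $N^s$. Hence
$$
  D_l(z)=zQ(z).
$$

Let $w$ be any fractional power series solution of (\ref{eq:alg}),
and put $u=w-1$, which is not zero. Give a path with $n$ blocks and
level $h$ the weight $z^nu^h$. The $2^s$ extensions of a path by one
block together weigh as much as the path itself, because
$$
  \sum_{e=0}^{s}\binom se z\,u^{e-l}=\frac{z\,w^{s}}{(w-1)^l}=1 .
$$

Start from the empty path, of weight 1. In each round, replace every
admissible path by its extensions and leave the exits alone. After
$n$ rounds we hold the exits with at most $n$ blocks and the
admissible paths with exactly $n$ blocks, and their total weight is
still 1. The weights of these admissible paths contain no power of
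$z$ below $z^n$, since their levels are nonnegative. Letting
$n\to\infty$, we find that the exits alone have total weight 1:
\begin{equation}\label{eq:one}
  D_1u^{-1}+D_2u^{-2}+\cdots+D_lu^{-l}=1 .
\end{equation}

So $w-1$ is a root of $X^l-D_1X^{l-1}-\cdots-D_l$. The $l$ distinct
solutions (\ref{eq:roots}) account for all the roots of this
polynomial. Therefore (\ref{eq:alg}) has no other fractional power
series solution, and
\begin{equation}\label{eq:poly}
  X^l-D_1X^{l-1}-\cdots-D_l=\prod_{j=1}^l(X+1-w_j).
\end{equation}
At $X=0$ the left-hand side is $-zQ(z)$. This completes the proof of
the following theorem.

\begin{theorem}[de Mier and Noy]\label{th:main}
For all positive integers $k$ and $l$, the equation
$(w-1)^l-zw^{k+l}=0$ has exactly $l$ fractional power series
solutions $w_1,\dots,w_l$. If $q_n$ counts the paths with steps $N$
and $E$ from $(0,0)$ to $(ln,kn)$ that stay weakly below
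$(N^kE^l)^n$, then
$$
  \sum_{n\ge0}q_nz^n=-\frac1z\,(1-w_1)\cdots(1-w_l).
$$
\end{theorem}

For example, let $k=l=2$. A block changes the level by $-2,-1,0,1,2$
in $1,4,6,4,1$ ways, respectively, so that $q_1=6$ and
$q_2=6^2+4^2+1^2=53$. The roots are $w_{1,2}=G(\pm z^{1/2})$, where
$G(t)=1+t+2t^2+5t^3+14t^4+42t^5+\cdots$ is the Catalan series. The
right-hand side of (\ref{eq:poly}) is
$$
  X^2-(4z+28z^2+\cdots)X-(z+6z^2+53z^3+\cdots).
$$
Here $28=6\cdot4+4\cdot1$ counts the exits of level $-1$ with two
blocks.

\section{A further generalization}\label{sec:gen}

De Mier and Noy also treat the boundary with period
$N^{k_1}E^{l_1}\cdots N^{k_r}E^{l_r}$, where all exponents are
positive. Let $P$ now be this infinite path, and put $k=\sum k_a$,
$l=\sum l_a$, $s_a=k_a+l_a$ and $s=k+l$. Cut paths into blocks of
lengths $s_1,\dots,s_r,s_1,\dots$, and define the level of a path as
its number of $E$ steps minus that of the initial part of $P$ of the
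same length. The proof of (\ref{eq:crit}) still applies, since within
each block $P$ takes its $N$ steps first. Admissible paths and exits
are defined as before.

With $w$ and $u$ as above, give the step $N$ the weight $1/w$ and the
step $E$ the weight $u/w$, and multiply the weights along a path. The
two weights add up to 1, so extension by a block conserves weight. A
path with $sn$ steps and level $h$ has weight
$u^{ln+h}w^{-sn}=z^nu^h$. As in Section \ref{sec:main}, it follows
that the exits have total weight 1.

An exit ending with block $a$ of period $n+1$ has $ln+i$ steps $E$,
where
\begin{equation}\label{eq:range}
  l_1+\cdots+l_{a-1}\le i<l_1+\cdots+l_a .
\end{equation}
Each $i\in\{0,\dots,l-1\}$ satisfies this for exactly one $a$; set
$m_i=s_{a+1}+\cdots+s_r$. The exit has $s(n+1)-m_i$ steps, so its
weight is $z^{n+1}u^{i-l}w^{m_i}$. Let $C_i(z)$ be the sum of
$z^{n+1}$ over the exits with a given $i$. Those with $i=0$ are the
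admissible paths ending at $(ln,kn)$ followed by $N^{s_1}$. Thus
$C_0=zQ$, where $Q$ now refers to the new boundary. Writing
$u_j=w_j-1$, we obtain
$$
  \sum_{i=0}^{l-1}C_i\,u_j^{\,i}\,w_j^{m_i}=u_j^{\,l},
  \qquad j=1,\dots,l .
$$

We finish as in \cite[Section 4]{KMSY}. By (\ref{eq:roots}), the
determinant of this system has lowest term
$z^{(l-1)/2}\det(\zeta^{ij})$, which is nonzero by Vandermonde's
formula. Cramer's rule gives $C_0$ as a quotient of two alternating
polynomials in the $w_j$. This is Theorem 2 of \cite{dMN}, in the
following explicit form.

\begin{theorem}\label{th:gen}
Let $q_n$ count the paths from $(0,0)$ to $(ln,kn)$ that stay weakly
below $(N^{k_1}E^{l_1}\cdots N^{k_r}E^{l_r})^n$. With $w_j$, $u_j$
and $m_i$ as above,
$$
  \sum_{n\ge0}q_nz^n=\frac1z\cdot
  \frac{\det\bigl(u_j^{\,l},\ u_jw_j^{m_1},\ \dots,\
        u_j^{\,l-1}w_j^{m_{l-1}}\bigr)_{1\le j\le l}}
       {\det\bigl(w_j^{m_0},\ u_jw_j^{m_1},\ \dots,\
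        u_j^{\,l-1}w_j^{m_{l-1}}\bigr)_{1\le j\le l}} .
$$
The quotient of determinants is a symmetric rational function of
$w_1,\dots,w_l$.
\end{theorem}

For the period $N^2E^2NE$ we have $(m_0,m_1,m_2)=(2,2,0)$, and the
quotient is
$$
  \frac{(1-w_1)(1-w_2)(1-w_3)}{2w_1w_2w_3-w_1w_2-w_1w_3-w_2w_3},
$$
as found in \cite{dMN}.

\section{Concluding Remarks}\label{sec:rem}

Return to the period $N^kE^l$. By (\ref{eq:crit}), $q_n$ counts the
excursions of length $n$ with step polynomial $S(X)=(1+X)^s/X^l$.
This explains the shape of Theorem \ref{th:main}: it is an instance
of the product formula for excursions in \cite{BP,BF}, whose history
is described in \cite{BM}. The proofs in \cite{BP,BF} pass through a
functional equation for all nonnegative walks, which the direct count
(\ref{eq:one}) avoids. The polynomial (\ref{eq:poly}) is also present
in \cite{dMN}, in the variable $x=X+1$, as the right-hand side of the
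functional equation obtained there from Tutte polynomials.

Blocks also give a quick proof of the exponential formula of Liu and
Xin \cite{LX}, by a factorization in the manner of Gessel \cite{G80}.
Let $F$ be the sum of $z^nX^h$ over all admissible paths, with $X$ an
indeterminate. Appending a block to an admissible path produces
either a nonempty admissible path or an exit, so
$$
  (1-zS)\,F=1-\sum_{i=1}^lD_iX^{-i}.
$$
Take logarithms as power series in $z$ and extract the coefficient of
$X^0$. The right-hand side contributes nothing, since its logarithm
has only negative powers of $X$. The factor $F$ contributes $\log Q$,
since it has no negative powers of $X$ and equals $Q$ at $X=0$. Hence
$$
  Q(z)=\exp\Biggl(\sum_{n\ge1}\binom{(k+l)n}{ln}\frac{z^n}{n}\Biggr).
$$

\end{document}
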